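\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\topp}{top}
\newcommand{\Proj}{\mathrm{Proj}}

\title{Equations and inequations between sets:\\ a complexity dichotomy for Horn set constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set constraint language consists of finitely many relations on sets, each defined by a Boolean combination of equations between terms built from intersection, union and complement. We determine the complexity of the constraint satisfaction problem for every such language whose defining formulas are Horn. With a language $\Gamma$ we associate an explicit finite structure $\Gamma^*$, and we prove that if $\Gamma$ is Horn, then $\Gamma^*$ has a Siggers polymorphism or $\Gamma$ primitively positively constructs the complete graph $K_3$.

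It follows that every Horn set constraint problem is in P or NP-complete, and that the criterion separating the two cases is decidable. No particular relation has to be present in the language. As an application, we obtain a dichotomy for recognising minimal constraint networks over a fixed Boolean language.
\end{abstract}

\section{Introduction}

In a constraint satisfaction problem (CSP) we are given variables and constraints on them, and we ask for values that satisfy all constraints at once. The difficulty of this task depends on the \emph{constraint language}, that is, on the relations from which constraints may be formed. For finite domains the dependence is understood: every language gives a problem that is in P or NP-complete. This was shown by Schaefer~\cite{Schaefer} for two values, and by Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} in general. No such theorem holds for all infinite domains~\cite{BG}. One therefore fixes a structure of interest and classifies the languages that are definable in it, as has been done for the order of the rationals~\cite{BK}; see~\cite{Book} for an overview.

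One of the most basic structures to consider is the algebra of sets. Its CSPs are known as \emph{set CSPs}, and they occur in description logics, verification and spatial reasoning. Marriott and Odersky~\cite{MO} showed that they all lie in NP, and Drakengren and Jonsson~\cite{DJ} began the search for tractable cases. Bodirsky, Hils and Krimkevich~\cite{BHK} found a much larger tractable language, called $\mathcal{EI}$, and proved that every proper extension of it has an NP-hard finite sublanguage. Bodirsky and Bodor~\cite{BB} classified the first-order expansions of the basic relations of the spatial calculus RCC5. The hardness results in these two papers assume that the language already contains certain useful relations. The classification of arbitrary set constraint languages is open.

The \emph{Horn} languages, called outer Horn in~\cite{BHK}, are central to this problem. They are defined by clauses with any number of inequations and at most one equation, where the terms are arbitrary. They include all Boolean CSPs, the tractable language of~\cite{DJ}, and the Horn-Horn constraints on which the algorithm for $\mathcal{EI}$ rests. In contrast to many other settings, being Horn does not imply tractability here. The usual tools for infinite domains do not apply either. The number of orbits of $m$-tuples can be doubly exponential in $m$, which places such languages outside the scope of the Bodirsky--Pinsker conjecture. Moreover, every Horn language has a polymorphism that is commutative up to an automorphism, and Barto, Kompatscher, Ol\v{s}\'ak, Van Pham and Pinsker~\cite{BKOPP} showed that in the algebra of sets such symmetry is compatible with NP-hardness.

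In this article we settle the classification problem for all Horn set constraint languages. Each of them has a CSP that is in P or NP-complete, and the borderline is given by a decidable condition (Corollary~\ref{cor:main}). As far as we know, a dichotomy was not available even for languages defined by conjunctions of equations and inequations. We do not classify the languages that are not Horn.

The proof has three steps. First, to solve an instance it suffices to decide which regions in the Venn diagram of each constraint are non-empty, and to pick one point in each such region. This is a CSP over a finite structure $\Gamma^*$; the reduction is a variant of one by Bodirsky and Mottet~\cite{BM}. Second, we turn polymorphisms of the core of $\Gamma$ into operations on the chosen points, keeping the Venn diagrams fixed. To do so we place the chosen points in front of a \emph{background} of further points, which keeps all regions non-empty. A Ramsey argument in the style of~\cite{BPT} shows that our operations need to see only one background point per region, and none at all when their arguments coincide. This yields non-trivial identities, and it is the main new step. Third, the Horn property lets us make different Venn diagrams equal. Adding auxiliary solutions to an instance is a familiar idea in hardness proofs for robust satisfiability~\cite{Gottlob,AGK,HJ}, and indexing operations by a background resembles the use of exponential structures in~\cite{GM}.

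Section~\ref{sec:prelim} fixes terminology and states the results that we quote. Section~\ref{sec:tract} introduces $\Gamma^*$ and proves the tractability result. Section~\ref{sec:core} studies how the core of $\Gamma$ acts on $\Gamma^*$, and Section~\ref{sec:horn} contains the classification. Section~\ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma$ be a structure with finitely many relations. An instance of $\CSP(\Gamma)$ consists of a finite set $V$ of variables and finitely many constraints $R(\bar v)$, where $R$ is a relation of $\Gamma$ and $\bar v$ is a tuple of variables. The question is whether some map from $V$ to $\Gamma$ satisfies all constraints. We write $[n]$ for $\{1,\dots,n\}$, and we apply maps to tuples componentwise.

Let $X$ be the Cantor space, and let $\mathfrak A$ be the Boolean algebra of its clopen subsets, with domain $A$. This is the countable atomless Boolean algebra. We identify $a\in A$ with its indicator function, so that $\bar a(x)\in\{0,1\}^m$ for $\bar a\in A^m$ and $x\in X$. A \emph{set constraint language} is a structure $\Gamma=(A;R_1,\dots,R_n)$ whose relations are defined by Boolean combinations of equations between terms over $\cap$, $\cup$, complement, $0$ and $1$. It is \emph{Horn} if each relation is defined by a conjunction of clauses with at most one unnegated equation each. Adding unconstrained arguments to a relation is harmless, so from Section~\ref{sec:tract} on we assume that all relations have the same arity $k\geq1$.

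An \emph{$m$-type} is a non-empty subset of $\{0,1\}^m$. The type of $\bar a\in A^m$ is
\[
\tp(\bar a)=\{\bar a(x) \mid x\in X\};
\]
it lists the non-empty regions of the Venn diagram of $\bar a$. Every non-empty clopen set splits into any finite number of non-empty clopen sets, so every type occurs. An equation holds for $\bar a$ if and only if it holds in the two-element algebra for all members of $\tp(\bar a)$. Hence a relation $R$ of $\Gamma$ is determined by the set $[R]$ of types of its tuples. For $S\subseteq\{0,1\}^V$ and a tuple $\bar v$ over $V$, possibly with repetitions, we write $S[\bar v]=\{p(\bar v)\mid p\in S\}$ and call this set a \emph{projection} of $S$.

A \emph{polymorphism} of $\Gamma$ is a homomorphism from a finite power of $\Gamma$ to $\Gamma$. Identifying $X$ with the disjoint union of two copies of itself gives an operation $i\colon A^2\to A$ with $\tp(i(\bar a,\bar b))=\tp(\bar a)\cup\tp(\bar b)$. The following facts are well known; see~\cite{MO,BHK}.

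\begin{lemma}\label{lem:basic}
Let $\Gamma$ be a set constraint language.
\begin{enumerate}
\item Any two tuples of the same type are related by an automorphism of $\Gamma$. In particular, $\Gamma$ is $\omega$-categorical.
\item An instance of $\CSP(\Gamma)$ is satisfiable if and only if there is a non-empty $S\subseteq\{0,1\}^V$ with $S[\bar v]\in[R]$ for every constraint $R(\bar v)$. The problem is in NP.
\item If $\Gamma$ is Horn, then each $[R]$ is closed under unions, and so $i$ is a polymorphism of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), corresponding regions of the two Venn diagrams are homeomorphic, and these homeomorphisms combine to a homeomorphism of $X$. In (2), the set $S$ is the type of the tuple of all values. It suffices to keep one element of $S$ for each constraint $R(\bar v)$ and each member of $S[\bar v]$, which gives a certificate of polynomial size. For (3), an equation holds on $W\cup W'$ if and only if it holds on both $W$ and $W'$. So a Horn clause that fails on $W\cup W'$ fails on $W$ or on $W'$.
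\end{proof}

By (2), we obtain the same computational problem if the variables range over all subsets of $\mathbb N$, as they do in~\cite{BHK}.

\paragraph{Example.}
Let $U$ be the set of tuples in $\{0,1\}^4$ that do not have exactly two entries $1$. The relations $R=\{\bar a\mid\tp(\bar a)\subseteq U\}$ and $R'=\{\bar a\mid\tp(\bar a)=U\}$ are Horn, and so is $\not\subseteq$. The problem $\CSP(A;R,\not\subseteq)$ is NP-complete. Indeed, an instance with a single constraint $v\not\subseteq w$ asks for a Boolean solution of the $U$-constraints with $v=1$ and $w=0$, and $U$ with both constants is NP-hard by~\cite{Schaefer}. The relation $R'$ also combines the equation defining $R$ with inequations, but $\CSP(A;R')$ is trivial. An instance is satisfiable exactly when no constraint repeats a variable: take for $S$ all assignments with at most one $1$ or at most one $0$. So the way in which equations and inequations are tied together in the relations matters.

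\medskip

A \emph{clone} is a set of operations that contains the projection operations and is closed under composition. We write $\Proj$ for the clone of projection operations on $\{0,1\}$. A map $\xi$ between clones is \emph{minor-preserving} if it preserves arities, and if $g(x_1,\dots,x_m)=f(x_{j_1},\dots,x_{j_n})$ implies the same identity for $\xi(g)$ and $\xi(f)$. An operation $f$ is \emph{idempotent} if $f(x,\dots,x)=x$. It is \emph{cyclic} if it has arity $n\geq2$ and satisfies $f(x_1,\dots,x_n)=f(x_2,\dots,x_n,x_1)$. It is a \emph{Siggers} operation if it satisfies $f(a,r,e,a)=f(r,a,r,e)$.

\begin{theorem}[of~\cite{Siggers,KMM,BaKo}; see {\cite[Theorem 1.4]{BOP}}]\label{thm:taylor}
For a clone $\mathcal C$ on a finite set, the following are equivalent.
\begin{enumerate}
\item There is no minor-preserving map from $\mathcal C$ to $\Proj$.
\item $\mathcal C$ contains a Siggers operation.
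\item $\mathcal C$ contains a cyclic operation.
\item $\mathcal C$ contains a cyclic operation of every sufficiently large prime arity.
\end{enumerate}
\end{theorem}

\begin{theorem}[of~\cite{Bulatov,Zhuk}]\label{thm:bz}
If a finite structure with finitely many relations has a Siggers polymorphism, then its CSP is in P.
\end{theorem}

Every countable $\omega$-categorical structure $\Gamma$ has a \emph{model-complete core} $\Delta$, and there are homomorphisms from $\Gamma$ to $\Delta$ and back~\cite{Cores}. For a finite set $F\subseteq\Delta$, let $\Pol(\Delta,F)$ be the clone of those polymorphisms of $\Delta$ that satisfy $f(a,\dots,a)=a$ for all $a\in F$. We use cores and primitive positive constructions (\emph{pp-constructions}) only through the next theorem. It combines the definition of pp-constructions in~\cite{BOP} with Theorem~1.8 of that paper.

\begin{theorem}[of~\cite{BOP}]\label{thm:bop}
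Let $\Gamma$ be a countable $\omega$-categorical structure with finitely many relations, let $\Delta$ be its model-complete core, and let $F\subseteq\Delta$ be finite. Suppose that there is a minor-preserving map from $\Pol(\Delta,F)$ to $\Proj$ whose value on an $n$-ary operation depends only on the restriction of that operation to $F^n$. Then $\Gamma$ pp-constructs $K_3$. Whenever $\Gamma$ pp-constructs $K_3$, the problem $\CSP(\Gamma)$ is NP-hard.
\end{theorem}

\section{Tractability}\label{sec:tract}

In this section $\Gamma$ is any set constraint language whose relations have arity $k$.

Let $T$ be a $k$-type. An \emph{extension of $T$ of width $m$} is a $(k+m)$-type $W$ whose projection to the first $k$ coordinates is $T$. We write its members as $(t,w)$ with $t\in T$ and $w\in\{0,1\}^m$, and we put
\[
\base(W)=T,\qquad \topp(W)=\{w\mid (t,w)\in W\},\qquad W^j=\{(t,w_j)\mid (t,w)\in W\}.
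\]
A \emph{section} of $W$ is a map $s\colon T\to\{0,1\}^m$ with $(t,s(t))\in W$ for all $t\in T$. The set $\Sec(W)$ of sections is non-empty. We identify $s$ with the tuple $(s^1,\dots,s^m)$ of its coordinate functions. Thus
\[
\Sec(W)\subseteq\Sec(W^1)\times\dots\times\Sec(W^m).
\]

The finite structure $\Gamma^*$ has as its elements the pairs $(W,s)$, where $W$ is an extension of width $1$ of some $k$-type and $s\in\Sec(W)$. We call $\base(W)$ the base of $(W,s)$. The relations of $\Gamma^*$ are as follows.
\begin{itemize}
\item The binary relation $E$ holds between elements with the same base.
\item For $j\in[k]$, the unary relation $P_j$ holds for $(W,s)$ if $W=\{(t,t_j)\mid t\in\base(W)\}$.
\item For each relation $R$ of $\Gamma$, the relation $R^*$ of arity $k+1$ consists of all tuples
\[
\big((W^1,s^1),\dots,(W^k,s^k),\eta\big)
\]
such that $W$ is an extension of width $k$, $s\in\Sec(W)$, $\topp(W)\in[R]$, and $\eta$ has base $\topp(W)$. We call $(W,s)$ a \emph{witness} for the tuple.
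\end{itemize}

\begin{proposition}\label{prop:tract}
$\CSP(\Gamma)$ reduces in polynomial time to $\CSP(\Gamma^*)$. In particular, $\CSP(\Gamma)$ is in P if $\Gamma^*$ has a Siggers polymorphism.
\end{proposition}

\begin{proof}
Consider an instance with variable set $V$ and at least one constraint. Write $\bar v_c$ for the tuple of variables in the constraint $c$. The new instance has a variable $y_{c,v}$ for each constraint $c$ and each $v\in V$, and it has the following constraints.
\begin{enumerate}
\item[(i)] $E(y_{c,v},y_{c,w})$ for all $c$ and all $v,w\in V$.
\item[(ii)] $P_j(y_{c,v_j})$ for all $c=R(v_1,\dots,v_k)$ and all $j\in[k]$.
\item[(iii)] $R^*(y_{c,v_1},\dots,y_{c,v_k},y_{c',v_1})$ for all $c$ and all $c'=R(v_1,\dots,v_k)$.
\end{enumerate}

Suppose that $S$ is as in Lemma~\ref{lem:basic}(2). For each $c$ and each $t\in S[\bar v_c]$, choose $p_{c,t}\in S$ with $p_{c,t}(\bar v_c)=t$. Give $y_{c,v}$ the value $(S[\bar v_c,v],\,t\mapsto p_{c,t}(v))$. Then (i) and (ii) hold, and the pair $(S[\bar v_c,\bar v_{c'}],\,t\mapsto p_{c,t}(\bar v_{c'}))$ is a witness for (iii).

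Conversely, suppose that the values $(W_{c,v},s_{c,v})$ satisfy the new instance. By (i), the base of $W_{c,v}$ is a type $T_c$ that does not depend on $v$. For $t\in T_c$ define $p_{c,t}\in\{0,1\}^V$ by $p_{c,t}(v)=s_{c,v}(t)$, and let $S$ be the set of all these assignments. Take a constraint $c'=R(\bar v_{c'})$. By (ii) we have $p_{c',t}(\bar v_{c'})=t$ for all $t\in T_{c'}$, so $T_{c'}\subseteq S[\bar v_{c'}]$. For any $c$, a witness $(W,s)$ for (iii) satisfies $\topp(W)=T_{c'}\in[R]$ and $p_{c,t}(\bar v_{c'})=s(t)\in\topp(W)$. Hence $S[\bar v_{c'}]=T_{c'}\in[R]$, and the original instance is satisfiable.

The last statement follows from Theorem~\ref{thm:bz}.
\end{proof}

\section{Types and the Core}\label{sec:core}

From now on $\Gamma$ is Horn, and $\Delta$ is its model-complete core. In Section~\ref{sec:gamma} we define an operator $\gamma$ that describes what happens to a type when it passes through $\Delta$. Section~\ref{sec:ramsey} provides a Ramsey lemma, which we use in Section~\ref{sec:lift} to lift $\gamma$ to an endomorphism of $\Gamma^*$.

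\subsection{Fixed Types}\label{sec:gamma}

Let $\mathcal E$ be the set of all maps $\rho\circ g$, where $g\colon\Gamma\to\Delta$ and $\rho\colon\Delta\to\Gamma$ are homomorphisms. It is non-empty, and it is closed under composition with endomorphisms of $\Gamma$. For a type $W$, choose a tuple $\bar a$ of type $W$ and put
\[
\gamma(W)=\bigcup_{e\in\mathcal E}\tp(e\bar a).
\]
By Lemma~\ref{lem:basic}(1), this does not depend on the choice of $\bar a$. We call $W$ \emph{fixed} if $\gamma(W)=W$.

\begin{lemma}\label{lem:gamma}
Let $W$ be an $m$-type.
\begin{enumerate}
\item The operator $\gamma$ commutes with projections. In particular, projections of fixed types are fixed.
\item If $W\in[R]$ for a relation $R$ of $\Gamma$, then $\gamma(W)\in[R]$.
\item The type $\gamma^M(W)$ is fixed for all $M\geq2^m$.
\item Let $g\colon\Gamma\to\Delta$ and $\rho\colon\Delta\to\Gamma$ be homomorphisms, let $f$ be an $n$-ary polymorphism of $\Delta$, and let $\bar a_1,\dots,\bar a_n$ all have type $W$. Then $\tp\big(\rho f(g\bar a_1,\dots,g\bar a_n)\big)\subseteq\gamma(W)$.
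\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compute $\gamma$ of a projection of $W$ from the corresponding subtuple of $\bar a$.

Finitely many maps from $\mathcal E$ suffice to cover $\gamma(W)$. Combining them with the polymorphism $i$, we obtain an endomorphism $e^*$ of $\Gamma$ with $\tp(e^*\bar a)=\gamma(W)$. This proves (2). Since $e\circ e^*\in\mathcal E$ for all $e\in\mathcal E$, it also proves $\gamma^2(W)\subseteq\gamma(W)$. This inclusion holds for every type, so $\gamma(W)\supseteq\gamma^2(W)\supseteq\cdots$. The sequence is constant as soon as two consecutive terms agree, and (3) follows.

For (4), choose automorphisms $\alpha_l$ of $\Gamma$ with $\alpha_l\bar a_1=\bar a_l$. The map $a\mapsto\rho f(g\alpha_1a,\dots,g\alpha_na)$ belongs to $\mathcal E$.
\end{proof}

\subsection{A Ramsey Lemma}\label{sec:ramsey}

For a $k$-type $T$, let $B(T,N)=\{0,1\}^{T\times[N]}$. We view its elements as matrices with rows indexed by $T$. A tuple $\bar u=(u_1,\dots,u_m)$ of such matrices determines an extension of $T$ of width $m$, namely
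\[
W(\bar u)=\{(t,\bar u(t,l))\mid t\in T,\ l\in[N]\}.
\]
The \emph{profile} of $\bar u$ is the pair consisting of $W(\bar u)$ and the section $t\mapsto\bar u(t,1)$. If $\bar u$ has profile $(W,s)$, then $u_j$ has profile $(W^j,s^j)$. If $N\geq2^m$, then every extension of $T$ of width $m$, together with any of its sections, is the profile of some tuple.

The profile of a single matrix says for each row which of four cases holds: the row is constantly $0$, is constantly $1$, is non-constant and starts with $0$, or is non-constant and starts with $1$.

We use the finite unions theorem~\cite{GR}. It states that for all $n$ and $r$, if the non-empty subsets of a large enough finite set are coloured with $r$ colours, then there are $n$ pairwise disjoint non-empty subsets all of whose non-empty unions have the same colour.

\begin{lemma}\label{lem:ramsey}
For every $k$-type $T$ and all $\ell\geq2$ and $r\geq1$, there is $N\geq\ell$ with the following property. For every colouring $\chi$ of $B(T,N)$ with at most $r$ colours, there is a map $\pi\colon B(T,\ell)\to B(T,N)$ such that
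\begin{enumerate}
\item $W(\pi\bar u)=W(\bar u)$ for every tuple $\bar u$ over $B(T,\ell)$, and
\item $\chi(\pi u)$ depends only on the profile of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\pi$ will compose each row with a surjection onto $[\ell]$ that depends only on the index of the row. This guarantees (1). We may allow different lengths for different rows, since we can finally pad them to a common length by repeating their last entries. We use induction on the number of rows.

For one row, colour each non-empty $Z\subseteq\{2,\dots,N\}$ by the pair $(\chi(1_Z),\chi(1-1_Z))$, where $1_Z$ is the indicator vector of $Z$. For large $N$ there are disjoint non-empty sets $Z_2,\dots,Z_\ell$ all of whose non-empty unions have the same colour. Let $Z_1$ be the rest of $[N]$, which contains $1$, and let $\pi u$ take the value $u(l)$ on $Z_l$. If $u$ is not constant, then there is a non-empty union $Z$ of some of $Z_2,\dots,Z_\ell$ such that $\pi u=1_Z$ when $u(1)=0$, and $\pi u=1-1_Z$ when $u(1)=1$. This proves (2).

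For $n+1$ rows, choose a length $N_1$ that works for one row and $r^{4^n}$ colours. By induction, choose lengths for the other $n$ rows that work for $r^{2^{N_1}}$ colours. Colour each value $u'$ of those $n$ rows by the function $\chi(\cdot,u')$. We obtain $\pi'$ such that $\chi(u_1,\pi'u')$ depends only on $u_1$ and on the profile of $u'$. Now colour $u_1$ by the resulting function on the $4^n$ profiles, and apply the case of one row.
\end{proof}

\subsection{An Endomorphism of $\Gamma^*$}\label{sec:lift}

For every $k$-type $T$ we fix a tuple $\bar c_T$ of type $T$ and the following parameters. Let $r_T$ be the number of partial $4$-ary operations on the set $\{0,1\}^T$. Let $N_T$ be the number given by Lemma~\ref{lem:ramsey} for $T$, $\ell=2^k$ and $r=r_T$; this choice will be used in Proposition~\ref{prop:fibre}. Put
\[
B_T=B(T,N_T),\qquad B_T^+=B(T,N_T+1).
\]

\begin{lemma}\label{lem:data}
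Let $T$ be a $k$-type and let $d\in\gamma(T)$. There are homomorphisms $g_d\colon\Gamma\to\Delta$ and $\rho_d\colon\Delta\to\Gamma$, a point $x_d\in X$, and a map $\iota_d\colon B_T^+\to A$ such that
\begin{enumerate}
\item[(a)] $\tp(\bar c_T,\iota_d\bar u)=W(\bar u)$ for every tuple $\bar u$ over $B_T^+$;
\item[(b)] $(\rho_dg_d\bar c_T)(x_d)=d$;
\item[(c)] for $u\in B_T^+$, the bit $(\rho_dg_d\iota_du)(x_d)$ depends only on the profile of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of $\gamma(T)$ gives $g_d$, $\rho_d$ and $x_d$ satisfying (b). Take $N$ from Lemma~\ref{lem:ramsey} for $\ell=N_T+1$ and $r=2$. For each $t\in T$, split the set $\{x\mid\bar c_T(x)=t\}$ into non-empty clopen sets $X_{t,1},\dots,X_{t,N}$. For $u\in B(T,N)$, let $\kappa u$ be the union of those $X_{t,l}$ with $u(t,l)=1$. Then $\tp(\bar c_T,\kappa\bar u)=W(\bar u)$ for all tuples $\bar u$. Apply Lemma~\ref{lem:ramsey} to the colouring $u\mapsto(\rho_dg_d\kappa u)(x_d)$, and put $\iota_d=\kappa\circ\pi$.
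\end{proof}

We fix these objects for all $T$ and $d$, suppressing $T$ in the notation. Let $W$ be an extension of $T$ of width $1$, and let $s\in\Sec(W)$. Define $h_W(s)\colon\gamma(T)\to\{0,1\}$ by
\[
h_W(s)(d)=(\rho_dg_d\iota_du)(x_d),\qquad\text{where $u\in B_T^+$ has profile $(W,s)$.}
\]
By (c), the choice of $u$ is irrelevant.

\begin{lemma}\label{lem:lift}
Let $W$ be an extension of width $m\leq k$, and let $s\in\Sec(W)$. Then
\[
\big(h_{W^1}(s^1),\dots,h_{W^m}(s^m)\big)\in\Sec(\gamma(W)).
\]
Consequently, $h(W,s)=(\gamma(W),h_W(s))$ defines an endomorphism of $\Gamma^*$.
\end{lemma}

\begin{proof}
Let $T=\base(W)$. By Lemma~\ref{lem:gamma}(1), the type $\gamma(W)$ is an extension of $\gamma(T)$, and $\gamma(W)^j=\gamma(W^j)$. Choose a tuple $\bar u$ over $B_T^+$ with profile $(W,s)$, and let $d\in\gamma(T)$. The tuple $(\bar c_T,\iota_d\bar u)$ has type $W$ by (a). So the value of its image under $\rho_dg_d$ at the point $x_d$ lies in $\gamma(W)$. By (b), this value is
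\[
\big(d,\,h_{W^1}(s^1)(d),\dots,h_{W^m}(s^m)(d)\big).
\]
This proves the first claim. The case $m=1$ shows that $h$ maps $\Gamma^*$ to itself.

Lemma~\ref{lem:gamma}(1) implies that $h$ preserves $E$ and each $P_j$. Suppose that a tuple in $R^*$ has the witness $(W,s)$. Then $\topp(\gamma(W))=\gamma(\topp(W))$. This type lies in $[R]$ by Lemma~\ref{lem:gamma}(2), and it is the base of the image of the last entry. So $\gamma(W)$, with the section just constructed, is a witness for the image of the tuple.
\end{proof}

\section{Horn Set Constraint Languages}\label{sec:horn}

We now construct a cyclic polymorphism of $\Gamma^*$, assuming that $\Gamma$ does not pp-construct $K_3$. Section~\ref{sec:fibre} treats arguments that have the same fixed type and differ only in their sections. Section~\ref{sec:class} reduces arbitrary arguments to this case and completes the classification.

\subsection{Operations on Sections}\label{sec:fibre}

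Throughout this subsection, $T$ is a fixed $k$-type, that is, $\gamma(T)=T$. Consider families $f=(f_W)$ of $n$-ary operations $f_W$ on $\Sec(W)$, where $W$ ranges over the fixed extensions of $T$ of width $1$. Such extensions exist, since repeating a coordinate of $T$ gives one. Let $\mathcal C_T$ consist of the families such that, for every fixed extension $W$ of $T$ of width $k$, the operations $f_{W^1},\dots,f_{W^k}$ preserve $\Sec(W)$. This means that
\[
s_1,\dots,s_n\in\Sec(W)\quad\Longrightarrow\quad\big(f_{W^j}(s_1^j,\dots,s_n^j)\big)_{j\in[k]}\in\Sec(W).
\]
Acting coordinatewise, $\mathcal C_T$ is a clone on the finite set $\prod_W\Sec(W)$. An identity holds in this clone if and only if it holds in every coordinate.

By Lemma~\ref{lem:lift}, the family $(h_W)$ is a unary member of $\mathcal C_T$, which we again call $h$. Choose $q\geq1$ such that $\varepsilon=h^q$ satisfies $\varepsilon\circ\varepsilon=\varepsilon$. We apply $h$ and $\varepsilon$ coordinatewise to sections of fixed extensions of width $k$.

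A \emph{background} is a tuple $\bar u$ over $B_T$, of length $1$ or $k$, such that $W(\bar u)$ is fixed. The entries of a background are backgrounds as well. For a background $\bar u$ we put
\[
L_{\bar u}=\varepsilon\big(\Sec(W(\bar u))\big).
\]
We first find operations that are allowed to depend on the whole background.

\begin{lemma}\label{lem:background}
Suppose that $\Gamma$ does not pp-construct $K_3$. Then there are idempotent Siggers operations $\sigma_u$ on $L_u$, one for each background $u$ of length $1$, such that $\sigma_{u_1},\dots,\sigma_{u_k}$ preserve $L_{\bar u}$ for every background $\bar u=(u_1,\dots,u_k)$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ consist of all families $(f_u)$ of idempotent operations on the sets $L_u$ that preserve all $L_{\bar u}$ in this sense. It is a clone on the finite set $\prod_uL_u$. Let $F\subseteq\Delta$ be the finite set consisting of the entries of $g_d\bar c_T$ and the elements of $g_d\iota_d(B_T^+)$, for all $d\in T=\gamma(T)$. We construct a minor-preserving map $\xi\colon\Pol(\Delta,F)\to\mathcal D$ such that $\xi(f)$ depends only on the restriction of $f$ to tuples over $F$. By Theorem~\ref{thm:bop}, there is then no minor-preserving map from $\mathcal D$ to $\Proj$, and Theorem~\ref{thm:taylor} gives the required family.

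For a background $\bar u$ and $s\in\Sec(W(\bar u))$, let $s|\bar u$ be the tuple over $B_T^+$ obtained by inserting $s^j$ as a new first column of $u_j$, for each $j$. The new column adds nothing to $W(\bar u)$, because $s$ is a section. Hence
\begin{equation}\label{eq:profile}
s|\bar u\ \text{ has profile }\ (W(\bar u),s).
\end{equation}
Let $f\in\Pol(\Delta,F)$ be $n$-ary, and let $u$ be a background of length $1$. For $s_1,\dots,s_n\in\Sec(W(u))$ and $d\in T$, define
\[
\tilde f_u(s_1,\dots,s_n)(d)=\Big(\rho_df\big(g_d\iota_d(s_1|u),\dots,g_d\iota_d(s_n|u)\big)\Big)(x_d).
\]

We claim that for every background $\bar u$, the maps $\tilde f_{u_j}$, applied coordinatewise, send sections $s_1,\dots,s_n$ of $W=W(\bar u)$ to a section of $W$. Fix $d\in T$. By~\eqref{eq:profile} and Lemma~\ref{lem:data}(a), all the tuples $\bar a_l=(\bar c_T,\iota_d(s_l|\bar u))$ have type $W$. By Lemma~\ref{lem:gamma}(4),
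\[
\big(\rho_df(g_d\bar a_1,\dots,g_d\bar a_n)\big)(x_d)\in\gamma(W)=W.
\]
Since $f$ is idempotent on the entries of $g_d\bar c_T$, the first $k$ entries of this tuple are $(\rho_dg_d\bar c_T)(x_d)=d$. The remaining entries are the bits $\tilde f_{u_j}(s_1^j,\dots,s_n^j)(d)$. This proves the claim.

Next, $f$ is idempotent on $g_d\iota_d(B_T^+)$. So~\eqref{eq:profile} and the definition of $h$ give
\begin{equation}\label{eq:diag}
\tilde f_u(s,\dots,s)=h_{W(u)}(s).
\end{equation}
Let $\xi(f)_u$ be the restriction of $(h_{W(u)})^{2q-1}\circ\tilde f_u$ to $(L_u)^n$. We have $h^{2q-1}=\varepsilon\circ h^{q-1}$. Together with the claim and Lemma~\ref{lem:lift}, this shows that $\xi(f)_u$ takes values in $L_u$, and that the family $\xi(f)$ preserves every $L_{\bar u}$. For $s\in L_u$, equation~\eqref{eq:diag} gives $\xi(f)_u(s,\dots,s)=\varepsilon^2(s)=s$. Thus $\xi(f)\in\mathcal D$.

In the definition of $\xi(f)_u$, each argument is passed to $f$ through the same maps, and neither these maps nor those applied to the result depend on $f$. So $\xi$ is minor-preserving. Finally, $f$ is only evaluated on tuples over $F$.
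\end{proof}

The next step removes the dependence on the background.

\begin{proposition}\label{prop:fibre}
Suppose that $\Gamma$ does not pp-construct $K_3$. Then $\mathcal C_T$ contains a cyclic operation of every sufficiently large prime arity.
\end{proposition}

\begin{proof}
Take the operations $\sigma_u$ from Lemma~\ref{lem:background}. Each of them is a partial $4$-ary operation on $\{0,1\}^T$. Colour $u\in B_T$ by $\sigma_u$ if $u$ is a background, and by the empty partial operation otherwise. This uses at most $r_T$ colours. By the choice of $N_T$, Lemma~\ref{lem:ramsey} gives a map $\pi\colon B(T,2^k)\to B_T$ for this colouring.

Let $W$ be a fixed extension of $T$ of width $1$, and let $z\in\Sec(W)$. Put $\sigma_{W,z}=\sigma_{\pi u}$, where $u\in B(T,2^k)$ has profile $(W,z)$. This is well defined, and it is an idempotent Siggers operation on $\varepsilon(\Sec(W))$. Define a $5$-ary operation on $\Sec(W)$ by
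\[
\phi_W(s_1,s_2,s_3,s_4,z)=\sigma_{W,z}(\varepsilon s_1,\varepsilon s_2,\varepsilon s_3,\varepsilon s_4).
\]

We check that $\phi=(\phi_W)$ belongs to $\mathcal C_T$. Let $W$ be a fixed extension of $T$ of width $k$, and let $s_1,\dots,s_4,z\in\Sec(W)$. Choose a tuple $\bar u$ over $B(T,2^k)$ with profile $(W,z)$. Then $W(\pi\bar u)=W$, so $\pi\bar u$ is a background, and $\sigma_{\pi u_j}=\sigma_{W^j,z^j}$ for all $j$. These operations preserve $L_{\pi\bar u}$. This set contains $\varepsilon s_1,\dots,\varepsilon s_4$ and is contained in $\Sec(W)$, as required.

The operation $\phi$ satisfies the identities
\begin{align*}
\phi(a,r,e,a,z)&=\phi(r,a,r,e,z),\\
\phi(y,y,y,y,z)&=\phi(y,y,y,y,y).
\end{align*}
The first is the Siggers identity for $\sigma_{W,z}$. In the second, both sides equal $\varepsilon y$. In $\Proj$, the first identity fails for the first four $5$-ary projection operations, and the second fails for the fifth. Hence there is no minor-preserving map from $\mathcal C_T$ to $\Proj$, and Theorem~\ref{thm:taylor} applies.
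\end{proof}

\subsection{Classification Result}\label{sec:class}

We combine Proposition~\ref{prop:fibre} with a symmetric operation on types. The way of combining them is the usual one for cyclic operations on a quotient and on its classes; compare~\cite{BaKo}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a Horn set constraint language. Then
\begin{itemize}
\item $\Gamma^*$ has a Siggers polymorphism, or
\item $\Gamma$ pp-constructs $K_3$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ does not pp-construct $K_3$. There are finitely many $k$-types. So by Proposition~\ref{prop:fibre} there is a prime $p$ such that for every fixed $k$-type $T$, the clone $\mathcal C_T$ contains a $p$-ary cyclic operation. Choose one for each $T$. Each extension has a unique base, so we may denote the components of all these operations by $c_W$. By Theorem~\ref{thm:taylor}, it suffices to find a cyclic polymorphism of $\Gamma^*$.

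For extensions $W,W'$ of the same width, with sections $s,s'$, define
\[
(W,s)\triangleleft(W',s')=(W\cup W',s''),\qquad
s''(t)=\begin{cases}s(t)&\text{if }t\in\base(W),\\ s'(t)&\text{otherwise.}\end{cases}
\]
In width $1$ this is an operation on $\Gamma^*$, and it preserves $E$ and each $P_j$. The definition commutes with passing from $(W,s)$ to $(W^j,s^j)$, and $[R]$ is closed under unions. So if two tuples in $R^*$ have the witnesses $(W,s)$ and $(W',s')$, then $(W,s)\triangleleft(W',s')$ is a witness for their combination. Thus $\triangleleft$ is a polymorphism of $\Gamma^*$.

Let $M=2^{2k}$. By Lemma~\ref{lem:lift}, the operation
\[
b(\eta_1,\dots,\eta_p)=h^M\big((\cdots(\eta_1\triangleleft\eta_2)\triangleleft\cdots)\triangleleft\eta_p\big)
\]
is a polymorphism of $\Gamma^*$. If $\eta_l=(W_l,s_l)$, then the first component of its value is
\[
Z=\gamma^M(W_1\cup\dots\cup W_p).
\]
This type is fixed by Lemma~\ref{lem:gamma}(3), and it does not depend on the order of the arguments. For $l\in[p]$ we can therefore write $b(\eta_l,\dots,\eta_p,\eta_1,\dots,\eta_{l-1})=(Z,z_l)$. Define
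\[
C(\eta_1,\dots,\eta_p)=\big(Z,\,c_Z(z_1,\dots,z_p)\big).
\]
Rotating the arguments leaves $Z$ unchanged and rotates $z_1,\dots,z_p$. Hence $C$ is cyclic.

It remains to show that $C$ is a polymorphism. Membership in $E$ and in $P_j$ depends only on first components, and there $C$ agrees with $b$. So $C$ preserves these relations. Now take $p$ tuples in $R^*$ whose witnesses have the first components $Y_1,\dots,Y_p$, and put
\[
Y=\gamma^M(Y_1\cup\dots\cup Y_p).
\]
This is a fixed extension of width $k$. Apply $b$ to the $l$-th rotation of the $p$ tuples. Our descriptions of the witnesses for $\triangleleft$ and for $h$ show that the result has a witness $(Y,y_l)$, with the same $Y$ for every $l$. In particular, $\topp(Y)\in[R]$, and $\topp(Y)$ is the base of the last entry of the result. The tuple obtained by applying $C$ has a last entry with this same base. For $j\in[k]$, its $j$-th entry is
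\[
\big(Y^j,\,c_{Y^j}(y_1^j,\dots,y_p^j)\big).
\]
By the definition of $\mathcal C_{\base(Y)}$, these $k$ sections together form a section of $Y$. This gives a witness, so $C$ preserves $R^*$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\Gamma$ be a Horn set constraint language. Then $\CSP(\Gamma)$ is in P if $\Gamma^*$ has a Siggers polymorphism, and it is NP-complete otherwise. Given formulas defining the relations of $\Gamma$, one can decide whether $\Gamma^*$ has a Siggers polymorphism.
\end{corollary}

\begin{proof}
The first case is Proposition~\ref{prop:tract}. In the second case, $\Gamma$ pp-constructs $K_3$ by Theorem~\ref{thm:main}. Then $\CSP(\Gamma)$ is NP-hard by Theorem~\ref{thm:bop}, and it is in NP by Lemma~\ref{lem:basic}. The finite structure $\Gamma^*$ can be computed from the formulas, and its $4$-ary operations can be searched exhaustively.
\end{proof}

The result has a consequence that makes no reference to sets. Following Montanari~\cite{Montanari}, call an instance of a CSP \emph{minimal} if every tuple allowed by one of its constraints extends to a solution of the whole instance. We do not require a constraint on every set of variables.

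\begin{corollary}\label{cor:minimal}
For every finite set $\mathcal L$ of non-empty Boolean relations, deciding whether an instance of $\CSP(\mathcal L)$ is minimal is in P or NP-complete.
\end{corollary}

\begin{proof}
For $U\in\mathcal L$, the relation $R_U=\{\bar a\mid\tp(\bar a)=U\}$ is defined by a conjunction of equations and inequations, so it is Horn. An instance is minimal if and only if there is a non-empty $S\subseteq\{0,1\}^V$ with $S[\bar v]=U$ for every constraint $U(\bar v)$. By Lemma~\ref{lem:basic}(2), this is the CSP of $(A;(R_U)_{U\in\mathcal L})$.
\end{proof}

Gottlob~\cite{Gottlob} studied the complexity of minimal networks without fixing a language. Ham~\cite{Ham} proved dichotomies for related robust satisfiability problems over Boolean languages. In those problems, the partial assignments to be extended live on arbitrary small sets of variables and are filtered by local conditions. Corollary~\ref{cor:minimal} concerns a different problem. The example in Section~\ref{sec:prelim} shows that it can be trivial for a relation that is NP-hard in the presence of constants.

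\section{Concluding Remarks}\label{sec:conc}

We have classified the Horn set constraint languages, and with them all templates that are homomorphically equivalent to one. Three questions remain.

The first is the classification of set constraint languages that are not Horn. Proposition~\ref{prop:tract} applies to them, but our proof of Theorem~\ref{thm:main} uses closure under unions both in Lemma~\ref{lem:gamma} and for the operation $\triangleleft$. A full classification would subsume that of temporal CSPs~\cite{BK}. To see this, read $<$ as proper inclusion and require the arguments of each constraint to form a chain. A solution in $\mathbb Q$ gives a chain of sets, and a solution in sets gives a solution in $\mathbb Q$ by taking a linear extension.

The second question arises when $\{0,1\}$ is replaced by a larger finite set, so that variables denote labelled partitions. A dichotomy in that setting would extend Corollary~\ref{cor:minimal} to all finite domains. The obstacle is Lemma~\ref{lem:ramsey}. With three values, a row can be coloured by the order in which the values first occur, and this order is not determined by the first entry and the set of values.

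Finally, the structure $\Gamma^*$ is large, and our algorithm relies on the general algorithm for finite domains. It would be useful to have a syntactic description of the tractable Horn languages, together with direct algorithms such as the quadratic one known for $\mathcal{EI}$~\cite{BHK}.

\end{document}
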